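# A short proof of the stability theorem for mean-field pulse-coupled oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Dou, Roux and Zhou proved two-sided exponential bounds on the total variation distance between two solutions of the mean-field equation for pulse-coupled oscillators. We give a one-page proof with the same constants, for all classical solutions. It uses one integration by parts and Gronwall's inequality, and it needs no existence, approximation or regularity theory. Changing one line gives a second stability estimate, which removes the curvature conditions from their convergence and blow-up theorems. We also give a short proof of their well-posedness theorem.

## 1. The theorem and its background

Fix a firing phase $\Phi>0$ and a phase response function $K\in C^2(\mathbb R)$, with $K',K''$ bounded and $K>0$ on $[0,\Phi]$. Carrillo, Dou, Roux and Zhou [1] write the mean-field model of pulse-coupled oscillators as

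$$
Q_\tau+Q_\eta=n(\tau)+K(Q),\qquad Q(\tau,0)=0,\qquad n(\tau)=Q_\eta(\tau,1)-K(\Phi). \tag{1}
$$

Here $Q(\tau)=Q(\tau,\cdot)$ is the quantile function of the phases, defined for $\eta\in[0,1]$, and $N=1/n$ is the firing rate. A *classical solution* on $[0,T)$ is a solution $Q\in C^1([0,T)\times[0,1])$ of (1) that is nondecreasing in $\eta$ and satisfies $Q(0,1)=\Phi$ and $n>0$.

Let $V(u)$ be the total variation of $u$ on $[0,1]$, so that $V(u)=\|u'\|_{L^1(0,1)}$ for $u\in C^1$. With $x_+=\max(x,0)$ and $x_-=\min(x,0)$, put

$$
k_{\min}=K'(0)+\int_0^\Phi (K'')_-\,d\phi,\qquad k_{\max}=K'(0)+\int_0^\Phi (K'')_+\,d\phi .
$$

The main result of [1] is its "Key Stability" theorem (Theorem 1.2 there, stated precisely as Theorem 4.1).

**Theorem 1.** *Let $Q_1,Q_2$ be classical solutions and $u=Q_1-Q_2$. As long as both exist,*

$$
e^{k_{\min}\tau}\,V(u(0))\le V(u(\tau))\le e^{k_{\max}\tau}\,V(u(0)).
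$$

### Previous proofs

The use of this distance is due to Mauroy and Sepulchre. In [2, Theorem 1] they proved the estimate when one solution is the steady state and $K$ is convex or concave. Their proof tracks the sign changes of $u_\eta$.

The only proof of the general statement that I know is the one in [1]; see also the survey [3, §6.2]. It has three parts.

1. For $C^2$ solutions, the equation is differentiated in $\eta$ and tested against $\operatorname{sign}(u_\eta)$, and the boundary terms are shown to cancel [1, Lemma 4.1].
2. The resulting identity is extended to $C^1$ solutions by approximation. This uses the theorems on continuous dependence and $C^2$ regularity, and hence the well-posedness theory of [1, §3].
3. The signed integral in the identity is decomposed over the level sets of $Q_1$ and $Q_2$. The contribution of each level is then bounded above and below [1, Lemma 4.2].

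### What is new

**A simpler proof of Theorem 1.** Section 2 contains the whole proof and uses none of these three steps. We regard $u$ as a function on a circle, where transport is a rotation and preserves variation. An integrating factor makes the nonlinearity monotone, after which the triangle inequality gives exactly $k_{\max}$. Reversing time gives $k_{\min}$. The equation is never differentiated.

**Stronger consequences.** The same argument bounds the oscillation of $u$, with the better rates $\min K'$ and $\max K'$ (Theorem 3). This improves the long-time results of [1] in two ways (Theorem 6):

- Exponential convergence holds when $K'<0$, and it holds in $C^1$. In [1] it requires $k_{\max}<0$ and is proved in variation.
- Every non-steady solution blows up when $K'>0$. In [1] this requires $k_{\min}>0$.

Sections 3–5 are not needed for Theorem 1. They prove these consequences and well-posedness, so all four theorems in the introduction of [1] are recovered. No result of [1] is assumed anywhere.

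## 2. Proof of Theorem 1

**Lemma 2.** *Let $G\in C^2[0,\Phi]$ be nondecreasing. Let $Q_1,Q_2\in C^1[0,1]$ be nondecreasing, with $Q_i(0)=0$ and $Q_i(1)=\Phi$. Then*

$$
V\big(G(Q_1)-G(Q_2)\big)\le\Big(G'(0)+\int_0^\Phi (G'')_+\,d\phi\Big)\,V(Q_1-Q_2).
$$

*Proof.* Put $u=Q_1-Q_2$ and $Q^\theta=\theta Q_1+(1-\theta)Q_2$. Then

$$
G(Q_1)-G(Q_2)=gu,\qquad g=\int_0^1G'(Q^\theta)\,d\theta\ge0. \tag{2}
$$

Let $R(\eta)=\int_\eta^1|u'|$. Since $u$ vanishes at both endpoints, $|u|\le R$ and $|u|\le V(u)-R$. Use the first bound where $g'<0$ and the second where $g'\ge0$. This gives $g'R+|g'||u|\le (g')_+V(u)$. Integrating $g|u'|=-gR'$ by parts, we get

$$
\begin{aligned}
V(gu)\le\int_0^1\big(g|u'|+|g'||u|\big)
&=g(0)V(u)+\int_0^1\big(g'R+|g'||u|\big)\\
&\le\Big(g(0)+\int_0^1(g')_+\Big)V(u).
\end{aligned}
\tag{3}
$$

Finally $g(0)=G'(0)$. Each $Q^\theta$ is nondecreasing from $0$ to $\Phi$, so

$$
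\int_0^1(g')_+\,d\eta\le\int_0^1\!\!\int_0^1 (G'')_+(Q^\theta)\,\partial_\eta Q^\theta\,d\eta\,d\theta=\int_0^\Phi (G'')_+\,d\phi. \qquad\square
$$

*Proof of Theorem 1.* For any solution of (1), $y(\tau)=Q(\tau,1)$ satisfies $y'=K(y)-K(\Phi)$. Since $y(0)=\Phi$, uniqueness for this ODE gives

$$
Q(\tau,1)=\Phi. \tag{4}
$$

*Upper bound.* Let $\lambda=\max_{[0,\Phi]}|K'|$, so that $G(\phi)=K(\phi)+\lambda\phi$ is nondecreasing on $[0,\Phi]$. The function $w=e^{\lambda\tau}u$ satisfies

$$
w_\tau+w_\eta=f,\qquad f=e^{\lambda\tau}\big(G(Q_1)-G(Q_2)+n_1(\tau)-n_2(\tau)\big).
$$

Variation ignores the term $n_1-n_2$, which is constant in $\eta$. Hence Lemma 2 gives $V(f(\tau))\le(\lambda+k_{\max})V(w(\tau))$.

By (4), each of $w$ and $f$ takes the same value at $\eta=0$ as at $\eta=1$. Extend both to continuous 1-periodic functions of $\eta$. Along each line $\eta-\tau=\text{const}$, the function $w$ is continuous and piecewise $C^1$ with derivative $f$. Therefore

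$$
w(\tau,\eta)=w(0,\eta-\tau)+\int_0^\tau f(s,\eta-\tau+s)\,ds. \tag{5}
$$

Variation over a period is invariant under translation, so the triangle inequality gives

$$
V(w(\tau))\le V(w(0))+(\lambda+k_{\max})\int_0^\tau V(w(s))\,ds .
$$

The function $s\mapsto V(w(s))$ is continuous, and $\lambda+k_{\max}\ge G'(0)\ge0$. By Gronwall's inequality, $V(w(\tau))\le e^{(\lambda+k_{\max})\tau}V(w(0))$. Dividing by $e^{\lambda\tau}$ gives the upper bound.

*Lower bound.* Fix $\tau$ and put $\tilde Q_i(s,\eta)=Q_i(\tau-s,\eta)$ for $0\le s\le\tau$. These functions are still nondecreasing in $\eta$ from $0$ to $\Phi$, and

$$
\partial_s\tilde Q_i-\partial_\eta\tilde Q_i=-n_i(\tau-s)-K(\tilde Q_i).
$$

The proof of the upper bound used neither the direction of transport nor the signs of $K$ and $n_i$. It therefore applies with $-K$ in place of $K$, which replaces $k_{\max}$ by $-k_{\min}$. At $s=\tau$ it gives $V(u(0))\le e^{-k_{\min}\tau}V(u(\tau))$. $\square$

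Inequality (3) is a variant of the classical inequality that makes functions of bounded variation a Banach algebra; see [4]. Adding $\lambda\phi$ to make a nonlinearity monotone is a standard device from monotone iteration.

## 3. The same proof for the oscillation

Put $\operatorname{osc}u=\max u-\min u$ and

$$
\alpha=\min_{[0,\Phi]}K',\qquad \beta=\max_{[0,\Phi]}K'.
$$

Then $k_{\min}\le\alpha\le\beta\le k_{\max}$. If $u$ vanishes somewhere, then $\|u\|_\infty\le\operatorname{osc}u$.

**Theorem 3.** *In the setting of Theorem 1,*

$$
e^{\alpha\tau}\operatorname{osc}u(0)\le\operatorname{osc}u(\tau)\le e^{\beta\tau}\operatorname{osc}u(0).
$$

*Proof.* For $G(\phi)=K(\phi)+\lambda\phi$, the function $g$ in (2) satisfies $0\le g\le\lambda+\beta$. Since $\min u\le0\le\max u$, it follows that

$$
\operatorname{osc}(gu)\le(\lambda+\beta)\operatorname{osc}u .
$$

Use this in place of Lemma 2. Like $V$, the oscillation is a translation-invariant seminorm on periodic functions that ignores constants, so the rest of the proof is unchanged. Time reversal replaces $\beta$ by $-\alpha$. $\square$

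The improvement can change the sign of the rate. For $\Phi=1$ and

$$
K(\phi)=\tfrac14\Big(3-2\phi-\frac{\sin4\pi\phi}{4\pi}\Big),
$$

we have $k_{\max}=\frac14$ but $\beta=-\frac14$.

## 4. Well-posedness

Write $D=\partial_\tau+\partial_\eta$ for the derivative along characteristics. For continuous periodic functions, $Dw=f$ means (5).

We borrow two ideas from [1]: the auxiliary function $H=Q_\eta-K(Q)$, and temporarily dropping the sign conditions. A *relaxed solution* is a $C^1$ solution of (1) with $Q(0,1)=\Phi$ and no condition on the signs of $n$ or $Q_\eta$.

Every relaxed solution satisfies (4). Since $H=n-Q_\tau$, it also satisfies

$$
H(\tau,0)=H(\tau,1)=n(\tau). \tag{6}
$$

For $0\le\eta\le1-h$ we have

$$
Q(\tau+h,\eta+h)-Q(\tau,\eta)=\int_0^h\big[n(\tau+s)+K(Q(\tau+s,\eta+s))\big]\,ds .
$$

Differentiating in $\eta$ and then in $h$ gives the first identity below. Subtracting $D(K(Q))=K'(Q)(n+K(Q))$ gives the second:

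$$
DQ_\eta=K'(Q)\,Q_\eta,\qquad DH=K'(Q)\,\big(H-H|_{\eta=0}\big). \tag{7}
$$

Call $Q_0\in C^1[0,1]$ *admissible* if it is nondecreasing from $0$ to $\Phi$ and $H_0=Q_0'-K(Q_0)$ satisfies $H_0(0)=H_0(1)>0$. This is the compatibility condition of [1], and by (6) it is necessary.

**Theorem 4** ([1, Theorems 1.1 and 3.1–3.3]). *Let $Q_0$ be admissible.*

1. *There is a unique maximal classical solution with $Q(0)=Q_0$, defined on $[0,\tau^*)$ with $0<\tau^*\le\infty$. If $\tau^*<\infty$, then $N(\tau)\to\infty$ as $\tau\uparrow\tau^*$.*
2. *Suppose admissible data $Q_0^j$ converge to $Q_0$ in $C^1$, and let $T<\tau^*$. For large $j$ the solutions exist on $[0,T]$. Moreover $Q^j\to Q$ in $C([0,T];C^1[0,1])$ and $N^j\to N$ in $C[0,T]$.*
3. *If $Q_0\in C^2$ and $H_0'(0)=H_0'(1)$, then $Q\in C^2$ and $N\in C^1$.*

We reduce this to a semilinear equation on the circle. Equip

$$
Y=\{f\in C^1[0,1]:f(0)=f(1)\},\qquad X=\{v\in Y:v'(0)=v'(1)\}
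$$

with the $C^1$ norm, and extend their elements periodically.

**Lemma 5.** *Let $F:[0,\infty)\times X\to Y$ be continuous. Suppose that, locally uniformly in time, $F$ is Lipschitz on bounded subsets of $X$ and grows at most linearly. Then $Dv=F(\tau,v)$ has a global solution $v\in C([0,\infty);X)$ for each initial value in $X$. The solution is unique on every time interval $[0,T]$, is jointly $C^1$, and depends continuously in $C([0,T];X)$ on its initial value.*

*Proof.* Let $w(0)\in X$ and $f\in C([0,T];Y)$, and define $w$ by (5). The derivative $f_\eta$ is bounded, and it is continuous off the lines $\eta\in\mathbb Z$. Each characteristic meets these lines finitely often. By dominated convergence, (5) can be differentiated in $\eta$ under the integral, and $w_\eta$ is continuous. Since $Dw=f$ is also continuous, $w$ is jointly $C^1$, and

$$
\|w(\tau)\|_X\le\|w(0)\|_X+\int_0^\tau\|f(s)\|_Y\,ds .
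$$

With $f=F(\cdot,v)$, this estimate makes $v\mapsto w$ a contraction of a ball in $C([0,T];X)$ for small $T$. As for an ODE, linear growth and Gronwall's inequality extend the solution to all times. Gronwall's inequality for the difference of two solutions gives uniqueness and continuous dependence. $\square$

*Proof of Theorem 4.* Let $P$ be the polynomial of degree at most two with $P(0)=0$, $P(1)=\Phi$ and $P'(1)-P'(0)=K(\Phi)-K(0)$. Then $Q_0-P\in X$, and

$$
F(v)=K\big(P+v-v|_{\eta=0}\big)-P'
$$

maps $X$ to $Y$. It satisfies the hypotheses of Lemma 5 because $K'$ and $K''$ are bounded. Solve $Dv=F(v)$ with initial value $Q_0-P$, and set

$$
Q=P+v-v(\tau,0),\qquad n=-v_\tau(\tau,0).
$$

Then $DQ=n+K(Q)$, $Q(\tau,0)=0$, $Q(\tau,1)=\Phi$ and $Q(0)=Q_0$. Evaluating the equation at $\eta=1$ gives the last condition in (1). Thus $Q$ is a global relaxed solution.

Conversely, let $Q$ be any relaxed solution. By (4) and (6), $v=Q-P-\int_0^\tau n$ takes values in $X$, and it solves $Dv=F(v)$. Hence the relaxed solution is unique and depends continuously on $Q_0$.

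Let $\tau^*$ be the first zero of $n$, or $\infty$ if there is none. It is positive because $n(0)=H_0(1)>0$. For $\tau<\tau^*$ we have $Q_\eta(\tau,0)=n+K(0)>0$. Since also $Q_0'\ge0$, the first equation in (7) gives $Q_\eta\ge0$. So $Q$ is classical exactly up to $\tau^*$, which proves part 1.

Part 2 follows from continuous dependence of relaxed solutions, because $n^j\to n$ uniformly on $[0,T]$ and $\min_{[0,T]}n>0$.

In part 3 we have $H_0\in X$. Lemma 5, with $F(\tau,h)=K'(Q(\tau))(h-h|_{\eta=0})$, gives a $C^1$ solution $h$ of the second equation in (7) with initial value $H_0$. That equation is linear, so (5) and Gronwall's inequality in the supremum norm give $h=H$. Hence $n=H(\cdot,0)$, $Q_\eta=H+K(Q)$ and $Q_\tau=n-H$ are all $C^1$. $\square$

## 5. Convergence and blow-up without curvature conditions

**Theorem 6.** *Put $L=\int_0^\Phi d\phi/K(\phi)$, and let $Q$ be the maximal classical solution with admissible initial value $Q_0$.*

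1. *A steady state $(Q^*,n^*)$ exists if and only if $L>1$, and it is then unique. If $L\le1$, then $\tau^*\le L$.*
2. *If $K'>0$ on $[0,\Phi]$, then $\tau^*<\infty$ unless $Q$ is the steady state.*
3. *If $K'\le0$ on $[0,\Phi]$ and $H_0>0$ on $[0,1]$, then $\tau^*=\infty$, $L>1$, and*
$$
\min H_0\le 1/N(\tau)\le\max H_0\qquad(\tau\ge0).
$$
4. *If, in addition to the hypotheses of part 3, $\beta=\max_{[0,\Phi]}K'<0$, then for a constant $C$ depending only on $K$, $\Phi$ and $Q_0$,*
$$
\|Q(\tau)-Q^*\|_{C^1}+|n(\tau)-n^*|\le Ce^{\beta\tau}.
$$

This contains Theorems 1.3 and 1.4 of [1]. Parts 1 and 3 are known from [1, 2]. The argument for part 1 and the time-shift idea in part 2 are taken from those papers. The improvements in parts 2 and 4 come from Theorem 3.

*Proof.* **Part 1.** A steady state solves $Q'=n+K(Q)$ with $Q(0)=0$, $Q(1)=\Phi$ and a constant $n>0$. By separation of variables, a solution exists, and is unique, exactly when

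$$
\int_0^\Phi\frac{d\phi}{n+K(\phi)}=1 .
$$

As $n$ runs from $0$ to $\infty$, the integral decreases continuously and strictly from $L$ to $0$. This proves the first claim.

Suppose $L\le1$ and $\tau^*>L$. For $0\le s\le L$, the function $x(s)=Q(s,s)$ takes values in $[0,\Phi]$ and satisfies $x'>K(x)$ and $x(0)=0$. This gives the contradiction

$$
L<\int_0^L\frac{x'(s)}{K(x(s))}\,ds=\int_0^{x(L)}\frac{d\phi}{K(\phi)}\le L .
$$

**Part 2.** Suppose $\tau^*=\infty$ and fix $h>0$. Theorem 3, applied to $Q(\cdot+h)$ and $Q$, gives

$$
e^{\alpha\tau}\operatorname{osc}\big(Q(h)-Q(0)\big)\le2\Phi\qquad\text{for all }\tau\ge0 .
$$

Since $\alpha>0$, we get $Q(h)=Q(0)$. As $h$ is arbitrary, $Q$ is steady.

**Part 3.** Let $a$ be the midpoint of the range of $H_0$, and put $z=e^{\lambda\tau}(H-a)$ with $\lambda$ as in Section 2. By (7), on $[0,\tau^*)$,

$$
Dz=\big(\lambda+K'(Q)\big)\,z+\big(-K'(Q)\big)\,z|_{\eta=0}.
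$$

The two coefficients are nonnegative and sum to $\lambda$. By (5) and Gronwall's inequality, $\|z(\tau)\|_\infty\le e^{\lambda\tau}\|z(0)\|_\infty$. This says that $\min H_0\le H\le\max H_0$.

By (6), the same bounds hold for $n=1/N$. Theorem 4 then gives $\tau^*=\infty$, and part 1 gives $L>1$.

**Part 4.** Let $u=Q-Q^*$. Theorem 3 gives $\|u(\tau)\|_\infty\le2\Phi e^{\beta\tau}$.

Next apply Theorem 3 to $Q(\cdot+h)$ and $Q$, divide by $h$, and let $h\downarrow0$. Since $Q_\tau=n-H$ vanishes at $\eta=0$, this gives $\|Q_\tau(\tau)\|_\infty\le e^{\beta\tau}\operatorname{osc}H_0$. Consequently, uniformly in $\eta$,

$$
u_\eta-(n-n^*)=K(Q)-K(Q^*)-Q_\tau=O(e^{\beta\tau}).
$$

Because $\int_0^1u_\eta\,d\eta=0$, integration in $\eta$ gives $n-n^*=O(e^{\beta\tau})$. The same identity then gives $\|u_\eta\|_\infty=O(e^{\beta\tau})$. $\square$

## References

[1] J. A. Carrillo, X. Dou, P. Roux and Z. Zhou, *Classical solutions of a mean field system for pulse-coupled oscillators: long time asymptotics versus blowup*, arXiv:2404.13703 (2024).

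[2] A. Mauroy and R. Sepulchre, *Global analysis of a continuum model for monotone pulse-coupled oscillators*, IEEE Trans. Automat. Control 58 (2013); arXiv:1102.4511.

[3] J. A. Carrillo and P. Roux, *Nonlinear partial differential equations in neuroscience: from modelling to mathematical theory*, Math. Models Methods Appl. Sci. 35 (2025); arXiv:2501.06015.

[4] A. M. Russell, *A commutative Banach algebra of functions of generalized variation*, Pacific J. Math. 84 (1979), 455–463.
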